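\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\CTL}{\mathsf{CTL}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\PNP}{\mathsf{P}^{\mathsf{NP}}}
\newcommand{\PNPlog}{\mathsf{P}^{\mathsf{NP}[\log]}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\,\mathsf{U}\,}
\newcommand{\WU}{\,\mathsf{WU}\,}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\lud}{\mathrm{lud}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\LCM}{\mathrm{LCM}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
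\newcommand{\test}{\mathsf{test}}
\newcommand{\ok}{\mathsf{ok}}

\begin{document}

\title[Sharp bounds for model checking one-counter processes]{Sharp bounds for branching-time model checking of one-counter processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-counter process (OCP) is a finite control equipped with a counter that can be tested for zero. G\"oller and Lohrey bounded the periods of the sets that computation tree logic ($\CTL$) defines over OCPs, and proved that model checking is $\PSPACE$-hard both for a fixed OCP and for a fixed formula. We sharpen their results in three ways. First, for a fixed formula and $k$ control locations, we reduce the period and the running time from $2^{O(k)}$ to $2^{O(\sqrt{k\log k})}$. The order of the exponent is optimal for the period and, under the exponential time hypothesis, for the running time. Second, we find the exact size at which a fixed OCP becomes hard: $\CTL$ model checking is $\PSPACE$-hard over a one-counter net with four control locations, and it is in $\PTIME$ over all OCPs with at most three. Third, we give a fixed formula of the fragment $\EF$ whose model checking problem is $\PNP$-complete. This settles the data complexity of $\EF$, which G\"oller and Lohrey left open.
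\end{abstract}

\maketitle

\section{Introduction}

Pushdown automata describe the control flow of recursive programs, and the cost of checking branching-time properties on them is known precisely. It is $\EXPTIME$-complete for the modal $\mu$-calculus \cite{Wal01} and for $\CTL$, and $\PSPACE$-complete for the fragment $\EF$ \cite{BEM97,Wal00}. Reachability and the existence of infinite runs can be decided in polynomial time \cite{BEM97,EHRS00}.

One-counter processes (OCPs) arise when the stack is replaced by a counter. Over OCPs, the $\mu$-calculus drops to $\PSPACE$ \cite{Ser06} and $\EF$ drops to $\PNP$ \cite{GMT09}. The work closest to ours is that of G\"oller and Lohrey \cite{GL10,GL13}, who proved three theorems on $\CTL$.
\begin{itemize}
\item[(i)] Over an OCP with $k$ control locations, a formula $\varphi$ defines an ultimately periodic set with period $\LCM(1,\dots,k)^{\lud(\varphi)}$, where $\lud$ is the leftward until depth. Thus a fixed formula can be checked in time $2^{O(k)}$.
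\item[(ii)] Model checking is $\PSPACE$-hard over a fixed one-counter net (expression complexity). Their net has ten control locations.
\item[(iii)] Model checking is $\PSPACE$-hard for a fixed formula (data complexity).
\end{itemize}
They also proved $\PNP$-hardness for $\EF$ when the formula is part of the input. For a fixed $\EF$ formula they left the problem open, the best lower bound being $\PNPlog$ \cite{GMT09}. Later work has treated succinct and parametric counters \cite{GHOW10} and has extended (i) to $\CTL$ with synchronization \cite{AAB23}. To our knowledge, the bounds above have not been improved.

In this paper we replace three of these bounds by tight ones. We begin with periodicity. We show that an until operator multiplies the period by at most the order of a permutation of $k$ elements (Thm.~\ref{T period}). This implies the period bound in (i), and it gives an algorithm with running time $2^{O(\sqrt{k\log k})}$ for every fixed formula (Thm.~\ref{T algo}), including the $\PSPACE$-hard formula from (iii). Under the exponential time hypothesis (ETH), the order of this exponent cannot be lowered (Thm.~\ref{T ETH}).

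Next, we prove the optimal form of (ii). Four control locations suffice for $\PSPACE$-hardness (Thm.~\ref{T four}). With three locations, every formula has period $6$ however deeply it is nested (Thm.~\ref{T three}), and model checking is in $\PTIME$.

Finally, we show that the data complexity of $\EF$ is $\PNP$-complete (Thm.~\ref{T EF}). The obstacle named in \cite{GL10} is that $\mathsf{AC}^0$-circuits cannot convert Chinese remainder representation into binary. We avoid the conversion. Each Boolean variable is stored in a whole block of primes, in such a way that the numerical order of the codes is the lexicographic order of the assignments.

Several ingredients come from earlier work. Cutting a path at its first visits to certain counter values is used in \cite{GL10}, and Landau's function is familiar from unary automata \cite{Chr86}. Our four-location net contains the ``diamond'' of \cite{GL10}, and we keep their idea of expressing divisibility and non-divisibility by a single formula. What is new there is that the entire reduction runs inside the diamond. Describing non-satisfying assignments by residue classes is due to Stockmeyer and Meyer \cite{SM73}, and ETH lower bounds for unary automata appear in \cite{FK17}.

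The table compares the old and the new bounds.

\medskip
\begin{center}
\small
\begin{tabular}{l|l|l}
\textbf{Problem over OCPs} & \textbf{Known} & \textbf{This paper}\\ \hline
$\CTL$, fixed formula: period & $2^{O(k)}$ & $2^{O(\sqrt{k\log k})}$, tight\\ \hline
$\CTL$, fixed formula: time & $2^{O(k)}$ & $2^{O(\sqrt{k\log k})}$, tight under ETH\\ \hline
$\CTL$, $\PSPACE$-hard fixed system & $10$ locations & $4$ locations\\ \hline
$\CTL$, at most $3$ locations & in $\PSPACE$ & in $\PTIME$\\ \hline
$\EF$, fixed formula & $\PNPlog$-hard, in $\PNP$ & $\PNP$-complete
\end{tabular}
\end{center}

\section{Preliminaries}

We write $\N=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$, and $\LCM$ denotes the least common multiple. \emph{Landau's function} $g(k)$ is the largest least common multiple of positive integers with sum at most $k$. It satisfies $\ln g(k)\sim\sqrt{k\ln k}$ \cite{Lan03}.

Let $R$ be a binary relation on a set with $k$ elements, viewed as a directed graph. We write $R^j$ for its $j$-fold composition and $RV=\{q\mid \exists r\in V:(q,r)\in R\}$. If a strongly connected component contains a cycle, its \emph{cyclicity} is the greatest common divisor of the lengths of its closed walks. Let $\per(R)$ be the least common multiple of all cyclicities, or $1$ if $R$ is acyclic. A cyclicity is at most the size of its component, so
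\begin{equation}\label{E per}
\per(R)\le g(k)\qquad\text{and}\qquad \per(R)\text{ divides }\LCM([k]).
\end{equation}
We use the classical theorem on powers of Boolean matrices \cite{Sch70}:
\begin{equation}\label{E Schwarz}
R^{j+\per(R)}=R^j\qquad\text{for all } j\ge (k-1)^2+1 .
\end{equation}

\section{One-counter processes, CTL and EF}

We follow the notation of \cite{GL10}. An \emph{OCP} $\OO$ consists of a finite set $Q$ of \emph{control locations}, each labeled with finitely many propositions, a set $\delta_0\subseteq Q\times\{0,1\}\times Q$ and a set $\delta_{>0}\subseteq Q\times\{-1,0,1\}\times Q$. Its transition system $T(\OO)$ has the \emph{states} $Q\times\N$. There is an edge $(q,n)\to(r,n+e)$ if $n=0$ and $(q,e,r)\in\delta_0$, or if $n>0$ and $(q,e,r)\in\delta_{>0}$. We call $e$ the \emph{effect} and write the transition as $q\xrightarrow{e}r$. The states with counter value $n$ form \emph{level} $n$.

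If $\delta_0\subseteq\delta_{>0}$, then $\OO$ is a \emph{one-counter net} (OCN). In every net constructed below, $\delta_0$ consists of all transitions of $\delta_{>0}$ with effect $0$ or $1$, so we only specify $\delta_{>0}$.

$\CTL$ formulas are built from propositions using $\neg\varphi$, $\varphi_1\wedge\varphi_2$, $\exists\X\varphi$, $\exists\varphi_1\U\varphi_2$ and $\exists\varphi_1\WU\varphi_2$. A state satisfies the propositions of its location. It satisfies $\exists\X\varphi$ if one of its successors satisfies $\varphi$. It satisfies $\exists\varphi_1\U\varphi_2$ if it starts a finite path whose last state satisfies $\varphi_2$ and whose other states satisfy $\varphi_1$. For $\exists\varphi_1\WU\varphi_2$, an infinite path of states satisfying $\varphi_1$ is accepted as well. We call such paths \emph{witnesses}. The set of states that satisfy $\varphi$ is $\sem\varphi$. As usual, $\exists\F\varphi=\exists\,\mathsf{true}\U\varphi$ and $\forall\X\varphi=\neg\exists\X\neg\varphi$. The fragment $\EF$ has only the temporal operators $\exists\X$ and $\exists\F$.

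The size $|\varphi|$ is the number of nodes in the syntax tree, and $u(\varphi)$ is the number of occurrences of $\mathsf U$ and $\mathsf{WU}$. The \emph{leftward until depth} of $\exists\varphi_1\U\varphi_2$ and of $\exists\varphi_1\WU\varphi_2$ is $\max\{\lud(\varphi_1)+1,\lud(\varphi_2)\}$. For propositions it is $0$, and for the other operators it is the maximum over their arguments.

\section{CTL on OCPs: Shorter periods and faster algorithms}\label{S period}

Throughout this section, $\OO$ is an OCP with $k=|Q|$ control locations. A set $S\subseteq Q\times\N$ is \emph{$(t,P)$-periodic} if $(q,n)\in S\Leftrightarrow(q,n+P)\in S$ for all $q\in Q$ and $n>t$. We prove the following two theorems and then turn them into algorithms.

\begin{theorem}\label{T period}
For every $\CTL$ formula $\varphi$ there is a divisor $P_\varphi$ of $\LCM([k])^{\lud(\varphi)}$ such that $P_\varphi\le g(k)^{u(\varphi)}$ and $\sem\varphi$ is $(|\varphi|\,k^2P_\varphi,\,P_\varphi)$-periodic.
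\end{theorem}

\begin{theorem}\label{T three}
If $k\le3$, then $\sem\varphi$ is $(54\,|\varphi|,\,6)$-periodic for every $\CTL$ formula $\varphi$.
\end{theorem}

Let $\Gamma$ be the graph on $Q\times\Z$ with an edge $(q,n)\to(r,n+e)$ for all $(q,e,r)\in\delta_{>0}$ and $n\in\Z$. States on positive levels have the same outgoing edges in $\Gamma$ and in $T(\OO)$. For a state, set or path $A$ of $\Gamma$, we write $A+P$ for its shift by $P$ levels.

An \emph{$A$-descent} is a finite path in $\Gamma$ in which every state other than the last belongs to $A$ and lies on a strictly higher level than the last. If $A+P=A$ and $t\in\N$, we define
$$R(A,t,P)=\{(q,r)\mid\text{there is an $A$-descent from $(q,t+P)$ to $(r,t)$}\}.$$
A descent from level $t+jP$ to level $t$ can be cut at its first visits to the levels $t+iP$. Conversely, descents can be shifted by multiples of $P$ and concatenated. Hence
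\begin{equation}\label{E power}
R(A,t,jP)=R(A,t,P)^j\qquad\text{for all }j\ge1 .
\end{equation}

\begin{lemma}\label{L until}
Let $\varphi$ be $\exists\psi_1\U\psi_2$ or $\exists\psi_1\WU\psi_2$, where $\sem{\psi_i}$ is $(t,P_i)$-periodic. Let $A\subseteq Q\times\Z$ be the set with $A+P_1=A$ that agrees with $\sem{\psi_1}$ above level $t$, and let $R=R(A,t,P_1)$. Then $\sem\varphi$ is $(t+k^2P,P)$-periodic for $P=\LCM(\per(R)\cdot P_1,\,P_2)$.
\end{lemma}

\begin{proof}
Put $h_j=t+jP$ and $V_j=\{q\mid (q,h_j)\models\varphi\}$. Let $d\geq 1$. A witness from level $h_j+d$ either avoids level $h_j$ or can be cut at its first visit to that level. So $(q,h_j+d)\models\varphi$ if and only if
\begin{itemize}
\item[(a)] there is a witness from $(q,h_j+d)$ that stays strictly above level $h_j$, or
\item[(b)] there is an $A$-descent from $(q,h_j+d)$ to $(r,h_j)$ for some $r\in V_j$.
\end{itemize}
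Since $P_1$ and $P_2$ divide $P$, condition (a) does not depend on $j$, and condition (b) depends on $j$ only through $V_j$. It therefore suffices to prove $V_{k^2}=V_{k^2+1}$.

Take $d=P$. Let $W$ be the set of locations $q$ that satisfy (a), and let $S=R^{P/P_1}$. By (\ref{E power}) we have $V_{j+1}=W\cup SV_j$, and thus
$$V_j=\bigcup_{0\le i<j}S^iW\ \cup\ S^jV_0 .$$
For $j\ge k$, the first part is the set of all locations from which $W$ is reachable in $S$. For $j\ge k^2$, the relation $S^j$ does not depend on $j$, by (\ref{E Schwarz}) and because $\per(R)$ divides $P/P_1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{T period}]
We use induction on $\varphi$. Propositions have period $1$. Negation changes neither period nor threshold, and $\exists\X$ raises the threshold by one. For a conjunction we take the larger threshold and the least common multiple of the periods.

For an until formula with arguments $\psi_1,\psi_2$, we apply Lemma~\ref{L until} with the larger of the two thresholds as $t$, and set $P_\varphi=\LCM(\per(R)\cdot P_{\psi_1},P_{\psi_2})$. Both conditions on $P_\varphi$ follow from (\ref{E per}). Since $t\le(|\varphi|-1)k^2P_\varphi$, the new threshold is at most $|\varphi|k^2P_\varphi$.
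\end{proof}

For the period to grow, the set $A$ must contain several separate infinite paths that are permuted by the shift. The next lemma shows that three locations leave no room for this once the period is $6$.

\begin{lemma}\label{L three}
Let $k=3$, $t\in\N$ and $A+6=A$. Then $R=R(A,t,6)$ satisfies $\per(R)=1$.
\end{lemma}

\begin{proof}
Assume that some location $q$ lies in a component of $R$ with cyclicity $c\in\{2,3\}$.

\medskip\noindent
\emph{Claim.} There is a two-way infinite simple path $X$ in $\Gamma$, running from level $+\infty$ to level $-\infty$, such that $X+6c=X$, the paths $X+6i$ $(0\le i<c)$ are pairwise disjoint, and no edge of $\Gamma$ joins two of them.

\medskip\noindent
\emph{Proof of the claim.} Let $H$ be the finite graph obtained by restricting $\Gamma$ to $A$ and taking counter values modulo $6$. Edges keep their effects. A closed walk of $R$ at $q$ has a length $\ell\ge1$ divisible by $c$. By (\ref{E power}) it yields an $A$-descent from $(q,t+6\ell)$ to $(q,t)$. This descent projects to a closed walk $\omega_0$ of effect $-6\ell$ at the vertex $v=(q,t\bmod 6)$ of $H$. Let $Z$ be the strongly connected component of $v$.

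Let $\omega$ be any closed walk at $v$, with effect $6m$. For large $i$, the walk $\omega\omega_0^i$ lifts to an $A$-descent from $(q,t+6(i\ell-m))$ to $(q,t)$. Hence $(q,q)\in R^{i\ell-m}$, and so $c$ divides $m$. An arbitrary closed walk in $Z$ can be inserted into a closed walk at $v$. Therefore the effect of every closed walk in $Z$ is a multiple of $6c$.

Decompose $\omega_0$ into simple cycles. One of them has a negative effect $-6w$, where $c$ divides $w$. Its preimage in $\Gamma$ consists of $w$ disjoint two-way infinite simple paths $X+6i$ $(0\le i<w)$, and $X+6w=X$. Each of them meets every level. Hence $w\le3$, which forces $w=c$.

Suppose that an edge leads from a state $s$ of $X+6i$ to a state of $X+6j$. From there we follow $X+6j$ until we reach a shift $s+6m$ of $s$. Then $m\equiv j-i \pmod c$. The walk we have taken projects to a closed walk in $Z$ of effect $6m$, so $c$ divides $m$ and $i=j$. This proves the claim.

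\medskip
Each path of the claim contains a decrementing edge between any two consecutive levels. If $c=3$, each of the three paths has exactly one state on each level. As no edge joins two paths, the decrementing transitions form a permutation of $Q$. Its sixth power is the identity, so $X+6=X$, a contradiction.

So let $c=2$ and $Y=X+6$. The shift by $6$ exchanges $X$ and $Y$. We first show:
\begin{itemize}
\item[$(*)$] There is no location $z$ such that, for every $n$, one of the two paths meets level $n$ in $(z,n)$ only.
\end{itemize}
Suppose there is, and call that path the owner of level $n$. The levels $n$ and $n+6$ have different owners, so the owner changes between some two consecutive levels. As no edge joins $X$ and $Y$, there is no transition $z\xrightarrow{-1}z$. But a common owner of two consecutive levels would need this transition. Hence the owners alternate, and the levels $n$ and $n+6$ have the same owner. This contradiction proves $(*)$. We now distinguish three cases.

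\medskip\noindent
\emph{Case 1: $X$ has an edge of effect $0$.} This edge joins two different locations, and these are adjacent on every level. So on each level, one of $X,Y$ avoids both. The third location then contradicts $(*)$.

\medskip\noindent
\emph{Case 2: $X$ has no edge of effect $0$, but has an edge from some level $n-1$ up to level $n$.} Then $X$ crosses between these two levels at least three times. Being simple, it has at least four states on them. So $X$ has exactly two states on each of them, and $Y$ has the remaining states $(z,n)$ and $(z',n-1)$.

Let $B$ be the undirected bipartite graph formed by the edges of $\Gamma$ between two consecutive levels. It is the same for all levels. By what we have just seen, $B$ is the disjoint union of the single edge from the upper $z$ to the lower $z'$ and a graph $B'$ with $2+2$ vertices and at least three edges. Any two disjoint edges of $B'$ are joined by a third one. Hence, between any levels $m$ and $m-1$, the paths $X$ and $Y$ cannot both use $B'$. One of them, which we call $O_m$, uses only the edge $(z,m)\to(z',m-1)$.

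If $z=z'$, then $O_m=O_{m-1}$ for all $m$. If $z\ne z'$, then $O_m$ must leave $(z',m-1)$ downwards, since it has no edge of effect $0$ and has already visited the only upper neighbour. It does so along an edge of $B'$, so $O_m\neq O_{m-1}$ for all $m$. Either way $O_{m+6}=O_m$, although the shift by $6$ exchanges the two paths.

\medskip\noindent
\emph{Case 3: all edges of $X$, and hence of $Y$, have effect $-1$.} Let $(x_n,n)$ and $(y_n,n)$ be the states of $X$ and $Y$ on level $n$, and put $E_n=\{x_n,y_n\}$. For two-element sets $E,E'\subseteq Q$, write $E\Rightarrow E'$ if the decrementing transitions from $E$ to $E'$ form a bijection. As no edge joins $X$ and $Y$, we have $E_n\Rightarrow E_{n-1}$. By $(*)$, all three two-element sets occur among the $E_n$. So each of them has a predecessor and a successor under $\Rightarrow$.

The successor is unique. Otherwise we can write $Q=\{x,y,z\}$ with $\{r,r'\}\Rightarrow\{x,y\}$ and $\{r,r'\}\Rightarrow\{x,z\}$, where $r$ is the element matched with $x$. Then $r$ has no decrementing transition into $\{y,z\}$, while $r'$ has two. Every two-element set contains $r$ or $r'$, so $\{y,z\}$ would have no predecessor.

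Thus $\Rightarrow$ is a permutation of the three sets, and it is a $3$-cycle because all of them occur in the sequence $(E_n)$. Going down three levels from $E_n$ therefore applies a permutation of the two-element set $E_n$, and going down six levels applies its square, the identity. Hence $X+6=X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{T three}]
By adding isolated locations we may assume $k=3$. We repeat the induction for Thm.~\ref{T period} with period $6$ for every formula. By Lemmas~\ref{L until} and~\ref{L three}, an until operator keeps the period $6$ and raises the threshold by $3^2\cdot6=54$.
\end{proof}

\begin{theorem}\label{T algo}
Given an OCP $\OO$ with $k$ control locations, a $\CTL$ formula $\varphi$ and a state $(q,n)$ with $n$ in binary, one can decide $(q,n)\models\varphi$ in time polynomial in the input size and in
$$\min\{g(k)^{u(\varphi)},\ \LCM([k])^{\lud(\varphi)}\}.$$
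For a fixed formula this is $2^{O(\sqrt{k\log k})}$ times a polynomial in the input size. For $k\le3$ and arbitrary formulas, the problem is in $\PTIME$.
\end{theorem}

\begin{proof}
We process the subformulas $\psi$ bottom-up. For each we compute $P_\psi$ and a table of $\sem\psi$ up to level $|\psi|k^2P_\psi+P_\psi$. By Thm.~\ref{T period}, the table determines $\sem\psi$. Note that $P_\psi$ divides $P_\varphi$.

Only the until operators need an argument. Take $t,P_1,P_2$ as in Lemma~\ref{L until}. We simulate $\OO$ by an OCP that represents $(q,n)$ by the location
$$(q,\ \min\{n,t+1\},\ n\bmod \LCM(P_1,P_2))$$
and the counter value $\max\{n-t-1,0\}$. Its location determines whether $\psi_1$ and $\psi_2$ hold, and whether $n=t$ or $n>t$. So each entry of $R$, and each entry of the new table, is decided by asking for a path to given locations, or for an infinite path, within a given set of locations. These questions can be answered in polynomial time even for pushdown automata \cite{BEM97,EHRS00}. From $R$ we compute $\per(R)$ and thus $P_\psi$.

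The total time is polynomial in the input size and $P_\varphi$. For $k\le3$ we use the period $6$ and the thresholds of Thm.~\ref{T three} instead.
\end{proof}

\section{Expression complexity for CTL is hard for PSPACE with four locations}

In this section we show that the bound $k\le3$ in Thm.~\ref{T algo} is optimal unless $\PTIME=\PSPACE$. Let $\OO_4$ be the OCN with the locations $a,b,c,d$, which also serve as propositions, and the following transitions. Each entry lists the targets.

\medskip
\begin{center}
\begin{tabular}{c|c|c|c}
source & effect $-1$ & effect $0$ & effect $+1$\\ \hline
$a$ & $b,\ c$ & $b$ & \\
$b$ & $b,\ c$ & $a,\ c$ & \\
$c$ & $d,\ a$ & $b$ & $b$\\
$d$ & $d,\ a$ & $c$ & $d$
\end{tabular}
\end{center}
\medskip

We first construct short formulas that count modulo powers of two, and then reduce from QBF. For $i\ge1$ let
$$D_i=\{(q,n)\mid q\in\{a,c\}\Leftrightarrow 2^i\text{ divides }n\}.$$
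Let $L_i\subseteq D_i$ contain one state $(q,n)$ on each level, determined by $r=n\bmod 2^{i+1}$:
$$q=a\text{ if }r=0,\qquad q=d\text{ if }0<r<2^i,\qquad q=c\text{ if }r=2^i,\qquad q=b\text{ if }r>2^i .$$
The formula $\zeta=a\wedge\neg\exists\X c$ holds in $(a,0)$ and nowhere else.

\begin{lemma}\label{L track}
If $i\geq1$ and $\sem\varphi=D_i$, then $\sem{\exists\varphi\U\zeta}=L_i$.
\end{lemma}

\begin{proof}
The set $D_i$ is the disjoint union of $L_i$ and its image $L_i'$ under the exchange $a\leftrightarrow c$, $b\leftrightarrow d$. We inspect the edges inside $D_i$. None has effect $0$, because every such transition joins $\{a,c\}$ with $\{b,d\}$. None joins $a$ and $c$, because two consecutive numbers are not both divisible by $2^i$.

The remaining decrementing transitions are $a\to b$, $b\to b$, $b\to c$, $c\to d$, $d\to d$ and $d\to a$. They give each state of $D_i$ on a positive level exactly one successor in $D_i$. This successor is in $L_i$ for states of $L_i$, and in $L'_i$ for states of $L'_i$. The two incrementing transitions are reversals of decrementing ones. So no edge joins $L_i$ and $L_i'$. Since $(a,0)\in L_i$, the states that reach $(a,0)$ inside $D_i$ are exactly those of $L_i$.
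\end{proof}

We now define formulas $\varphi_i$ for $D_i$, and we always put $\psi_i=\exists\varphi_i\U\zeta$. The formula $\eta=\exists(a\vee c)\U\zeta$ holds exactly in $(a,n)$ for even $n$ and in $(c,n)$ for odd $n$. The only transition from $b$ to $a$ has effect $0$, and the only one from $d$ to $a$ has effect $-1$. Hence $D_1$ is defined by
$$\varphi_1=(a\wedge\eta)\vee(c\wedge\neg\eta)\vee\bigl(b\wedge\neg\exists\X(a\wedge\eta)\bigr)\vee\bigl(d\wedge\exists\X(a\wedge\eta)\bigr).$$
By Lemma~\ref{L track}, $\psi_1$ holds in the locations $a,d,c,b$ exactly for the counter values congruent to $0,1,2,3$ modulo $4$, respectively. For $\psi_1'=\varphi_1\wedge\neg\psi_1$ the same is true with $c,b,a,d$. We need two more formulas of constant size:
\begin{align*}
\kappa&=(a\wedge\psi_1)\vee\bigl((b\vee d)\wedge\psi_1'\bigr),\\
\mu&=(a\wedge\psi_1)\vee(c\wedge\psi_1')\vee\bigl(b\wedge\exists\X(a\wedge\psi_1)\bigr)\vee\bigl(d\wedge\exists\X(c\wedge\psi_1')\bigr).
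\end{align*}
The formula $\kappa$ holds exactly in $(a,4j)$, $(b,4j+1)$ and $(d,4j+3)$ for $j\in\N$. The transitions from $b$ to $a$ and from $d$ to $c$ have effect $0$, so $\mu$ holds exactly on the levels divisible by $4$. For $i\ge1$ we set
$$\chi_i=\exists\X(\kappa\wedge\psi_i),\qquad
\varphi_{i+1}=\bigl(\neg\mu\wedge(b\vee d)\bigr)\vee\bigl(\mu\wedge\exists\X(\mu\wedge(b\vee c)\wedge\chi_i)\bigr).$$
The recursion uses $\varphi_i$ only once, so $\varphi_i$ and $\psi_i$ have size $O(i)$.

\begin{lemma}\label{L count}
For all $i\ge1$ we have $\sem{\varphi_i}=D_i$ and $\sem{\psi_i}=L_i$.
\end{lemma}

\begin{proof}
We know that $\sem{\varphi_1}=D_1$. By Lemma~\ref{L track}, it suffices to derive $\sem{\varphi_{i+1}}=D_{i+1}$ from $\sem{\psi_i}=L_i$. On a level not divisible by $4$, both sets contain just the locations $b$ and $d$. So let $4$ divide $n$, and let $r=n\bmod2^{i+1}$, which is also a multiple of $4$.

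The only successor of $(b,n)$ that satisfies $\kappa$ is $(a,n)$. Hence $(b,n)\models\chi_i$ if and only if $r=0$.

The successors of $(c,n)$ that satisfy $\kappa$ are $(b,n+1)$ and, if $n>0$, also $(d,n-1)$. If $r=0$, neither is in $L_i$. If $0<r\le2^i$, then $(d,n-1)\in L_i$. If $r>2^i$, then $(b,n+1)\in L_i$. Hence $(c,n)\models\chi_i$ if and only if $r\ne0$.

Finally, the guard $\mu\wedge(b\vee c)$ in $\varphi_{i+1}$ admits only edges of effect $0$ into $b$ or $c$. From $(a,n)$ and $(c,n)$ the only such edge leads to $(b,n)$. From $(b,n)$ and $(d,n)$ the only such edge leads to $(c,n)$. So on level $n$, the formula $\varphi_{i+1}$ holds exactly in $a,c$ if $r=0$, and exactly in $b,d$ otherwise.
\end{proof}

\begin{theorem}\label{T four}
Over the fixed OCN $\OO_4$, it is $\PSPACE$-complete to decide whether $(d,0)$ satisfies a given $\CTL$ formula.
\end{theorem}

\begin{proof}
The upper bound follows from \cite{Ser06}. For the lower bound, let $\nu_0=d\wedge\varphi_1$ and $\nu_j=d\wedge\neg\varphi_j\wedge\varphi_{j+1}$ for $j\ge1$. By Lemma~\ref{L count}, $\nu_j$ holds exactly in the states $(d,n)$ where $n$ is an odd multiple of $2^j$. Define
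$$\langle j\rangle\theta=\exists(d\wedge\neg\nu_j)\U(\nu_j\wedge\theta).$$
A witness moves along the two loops at $d$ and stops at the first odd multiple of $2^j$ that it meets. Therefore, if $n$ is a positive multiple of $2^{j+1}$,
\begin{equation}\label{E choice}
(d,n)\models\langle j\rangle\theta\quad\Longleftrightarrow\quad (d,n-2^j)\models\theta\ \text{ or }\ (d,n+2^j)\models\theta .
\end{equation}
Similarly, $(d,0)\models\langle j\rangle\theta$ if and only if $(d,2^j)\models\theta$.

Let $\alpha=\mathsf Q_mx_m\cdots\mathsf Q_1x_1:\beta$ be a quantified Boolean formula. We obtain $\theta_0$ from $\beta$ by replacing each $x_j$ by $\neg\psi_j$. For $i\in[m]$, let $\theta_i=\langle i-1\rangle\theta_{i-1}$ if $\mathsf Q_i=\exists$, and $\theta_i=\neg\langle i-1\rangle\neg\theta_{i-1}$ if $\mathsf Q_i=\forall$. We claim that for $0\le i\le m$ and $v_{i+1},\dots,v_m\in\{0,1\}$,
$$\Bigl(d,\ 2^i+\sum_{j>i}v_j2^j\Bigr)\models\theta_i\quad\Longleftrightarrow\quad \mathsf Q_ix_i\cdots\mathsf Q_1x_1:\beta(x_1,\dots,x_i,v_{i+1},\dots,v_m).$$
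For $i=0$ the counter value is odd, so the state lies in $L_j$ if and only if $v_j=0$. The induction step follows from (\ref{E choice}), because $2^i-2^{i-1}$ and $2^i+2^{i-1}$ are the values of $2^{i-1}+v_i2^i$ for $v_i=0$ and $v_i=1$.

Hence $\alpha$ is true if and only if $(d,0)\models\langle m\rangle\theta_m$. This formula has size $O(m|\beta|+m^2)$ and can be constructed in polynomial time.
\end{proof}

\section{Tools for the data complexity bounds}\label{S tools}

We order assignments lexicographically, with the first variable most significant.

\begin{theorem}[\cite{Kre88,Wag87}]\label{T Krentel}
It is $\PNP$-hard, under polynomial time many-one reductions, to decide whether a given Boolean formula is satisfiable and its greatest satisfying assignment sets the last variable to $1$.
\end{theorem}

We use the following variant, which we call \textsc{LexMin}. The input is a 3-CNF formula $F(x_1,\dots,x_m)$, in which every clause has one to three literals over distinct variables, and an index $s\in[m]$. The question is whether $F$ is satisfiable and its least satisfying assignment sets $x_s$ to $0$.

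\textsc{LexMin} is $\PNP$-hard as well. Given an instance of Thm.~\ref{T Krentel} with $s$ variables, we replace each variable by its negation, which reverses the order. We then apply the standard translation into 3-CNF and place the auxiliary variables last. The least satisfying assignment of the resulting formula extends the least satisfying assignment of the formula before the translation.

The \emph{exponential time hypothesis} states that, for some $\varepsilon>0$, 3-SAT with $m$ variables cannot be decided in time $O(2^{\varepsilon m})$. By the sparsification lemma \cite{IPZ01}, it rules out time $2^{o(m)}$ also when $m$ bounds both the number of variables and the number of clauses.

Both reductions below test residues in the same way. Let $p$ be a proposition. A \emph{$p$-cycle of length $\ell$} has the locations $r\in\Z/\ell\Z$, whose only outgoing transitions are $r\xrightarrow{-1}r-1$. Location $0$ is labeled with $p$, and there are no other labels on the cycle. The unique maximal path from $(r,n)$ ends in $(r-n,0)$. So the $\EF$ formula $\hit_p=\exists\F(p\wedge\neg\exists\X\,\mathsf{true})$ satisfies
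\begin{equation}\label{E hit}
(r,n)\models\hit_p\quad\Longleftrightarrow\quad n\equiv r\pmod\ell .
\end{equation}

\section{Data complexity for EF is hard for $\PNP$}

The main step is to encode assignments by numbers so that their order is preserved, while small moduli still suffice to recognize the codes.

\begin{proposition}\label{P code}
The following problem can be solved in polynomial time.

\noindent
INPUT: An instance $(F,s)$ of \textsc{LexMin}.

\noindent
OUTPUT: A list of \emph{forbidden} residue classes and a prime $p$, with $p$ and all moduli written in unary, such that $(F,s)$ is a positive instance if and only if the least natural number outside the forbidden classes exists and is divisible by $p$.
\end{proposition}

\begin{proof}
Let $F$ have $m$ variables. We split the first $m(m+1)/2$ primes into consecutive blocks $B_1,\dots,B_m$ with $|B_j|=j$. Thus $B_1=\{2\}$, $B_2=\{3,5\}$, $B_3=\{7,11,13\}$, and so on. All these primes are polynomially bounded in $m$. Let $p_j$ be the least prime of $B_j$, and for $v\in\{0,1\}^m$ put
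$$N_j=\prod_{q\in B_j}q,\qquad N=\prod_{j\in[m]}N_j,\qquad w_j=\frac N{N_j},\qquad \code(v)=\sum_{j\in[m]}v_jw_j .$$

We have $N_1=2$ and $N_{j+1}\ge2N_j$. Hence $w_j\ge2w_{j+1}$, which gives $w_j>\sum_{i>j}w_i$ and $\sum_jw_j<2w_1=N$. So $\code$ is a strictly increasing map from the lexicographic order into $\{0,\dots,N-1\}$.

A prime $q\in B_j$ divides $w_i$ for all $i\ne j$, but does not divide $w_j$. Therefore
\begin{equation}\label{E code}
\code(v)\equiv v_jw_j\pmod q\quad\text{and}\quad w_j\not\equiv0\pmod q\qquad\text{for all }q\in B_j .
\end{equation}
By the Chinese remainder theorem, $n\equiv\code(v)\pmod N$ if and only if $n\equiv v_jw_j\pmod q$ for all $j$ and all $q\in B_j$. We forbid the following sets of numbers $n$:
\begin{itemize}
\item[(a)] $n\equiv r\pmod q$, for each $j$, each $q\in B_j$ and each residue $r\notin\{0,\,w_j\bmod q\}$;
\item[(b)] $n\equiv0\pmod q$ and $n\equiv w_j\pmod{q'}$, for each $j$ and all distinct $q,q'\in B_j$;
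\item[(c)] $n\equiv f_jw_j\pmod{p_j}$ for all $j\in J$, for each clause of $F$, where $\{x_j\mid j\in J\}$ are the variables of the clause and $(f_j)_{j\in J}$ are the values that falsify it.
\end{itemize}
Each of these sets is one residue class modulo a product of at most three of our primes. So the list can be written down in unary in polynomial time.

A number $n$ avoids (a) and (b) if and only if $n\equiv\code(v)\pmod N$ for some $v$. By (\ref{E code}), it then also avoids (c) if and only if $v$ satisfies $F$. So a number outside the forbidden classes exists if and only if $F$ is satisfiable. In that case the least one is $\code(v)$ for the least satisfying assignment $v$. By (\ref{E code}), it is divisible by $p=p_s$ if and only if $v_s=0$.
\end{proof}

Our fixed formula uses the propositions $\down$, $\test$, $\beta$ and $\gamma$. With $\ok=\test\wedge\neg\hit_\beta$, it is
$$\Phi=\exists\F\bigl(\down\ \wedge\ \exists\F\,\ok\ \wedge\ \neg\exists\F(\ok\wedge\neg\hit_\gamma)\bigr).$$

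\begin{theorem}\label{T EF}
For the fixed $\EF$ formula $\Phi$, it is $\PNP$-complete to decide $(q,0)\models\Phi$ for a given OCN and a given control location $q$.
\end{theorem}

\begin{proof}
Model checking $\EF$ over OCPs is in $\PNP$ by \cite{GMT09}. For hardness, we apply Prop.~\ref{P code} to an instance of \textsc{LexMin}, and call a number \emph{allowed} if it lies in no forbidden class. The net has locations $\up$, $\down$ and $\test$, the last two labeled with their names, and the transitions
$$\up\xrightarrow{+1}\up,\qquad\up\xrightarrow{0}\down,\qquad\down\xrightarrow{-1}\down,\qquad\down\xrightarrow{0}\test .$$
For each forbidden class $r$ modulo $\ell$, we add a new $\beta$-cycle of length $\ell$ and a transition of effect $0$ from $\test$ to its location $r$. We also add a $\gamma$-cycle of length $p$ and a transition of effect $0$ from $\test$ to its location $0$.

By (\ref{E hit}), the state $(\test,n)$ satisfies $\ok$ if and only if $n$ is allowed, and it satisfies $\hit_\gamma$ if and only if $p$ divides $n$. From $(\up,0)$ every state $(\down,n)$ is reachable. From $(\down,n)$, the state $(\test,n')$ is reachable exactly for $n'\le n$.

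Hence $(\up,0)\models\Phi$ if and only if there is an $n$ such that some number up to $n$ is allowed and all allowed numbers up to $n$ are divisible by $p$. This holds if and only if the least allowed number exists and is divisible by $p$.
\end{proof}

\section{Two further lower bounds: periods and running times}

It remains to show that the bounds of Sec.~\ref{S period} for fixed formulas are tight up to the constant in the exponent.

For the period, take $\beta$-cycles whose lengths have sum at most $k-1$ and least common multiple $g(k-1)$. Add a location $q$ with a transition of effect $0$ to location $0$ of each cycle. By (\ref{E hit}), $(q,n)\models\forall\X\,\hit_\beta$ if and only if $g(k-1)$ divides $n$. So a fixed formula can have least period $2^{\Theta(\sqrt{k\log k})}$ over OCNs with $k$ locations.

For the running time, we use the fixed $\EF$ formula $\Psi=\exists\F(\test\wedge\forall\X\,\exists\X\,\hit_\beta)$.

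\begin{theorem}\label{T ETH}
Under ETH, no algorithm decides $(q,0)\models\Psi$ for OCNs with $k$ control locations in time $2^{o(\sqrt{k\log k})}$.
\end{theorem}

\begin{proof}
Let $F$ be a 3-CNF formula with $m\ge2$ variables and at most $m$ clauses. We split the variables into $h=\lceil m/\ell\rceil$ groups of size at most $\ell=\lceil\frac12\log_2m\rceil$. Let $p_1,\dots,p_h$ be the first $h$ primes greater than $2^\ell$. They are among the first $h+2^\ell=O(m/\log m)$ primes, so each of them is $O(m)$.

A residue $r\in\{0,\dots,p_j-1\}$ assigns values to the variables of group $j$ by its lowest bits. In this way every $n\in\N$ determines an assignment, through its residues modulo $p_1,\dots,p_h$. Since $p_j>2^\ell$, the Chinese remainder theorem shows that every assignment arises.

The net has the locations $\up$ and $\test$, one location for each clause $C$, and a $\beta$-cycle of length $p_j$ for each $j\in[h]$. We add the transitions $\up\xrightarrow{+1}\up$, $\up\xrightarrow{0}\test$ and $\test\xrightarrow{0}C$ for all clauses $C$. We also add a transition of effect $0$ from $C$ to location $r$ of the $j$-th cycle whenever the values that $r$ assigns to group $j$ make a literal of $C$ true.

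By (\ref{E hit}), $(C,n)\models\exists\X\,\hit_\beta$ if and only if the assignment determined by $n$ satisfies $C$. So $(\up,0)\models\Psi$ if and only if $F$ is satisfiable. The net is constructed in polynomial time and has $k=O(m^2/\log m)$ locations, whence $\sqrt{k\log k}=O(m)$. An algorithm as in the statement would thus decide satisfiability of $F$ in time $2^{o(m)}$, contradicting ETH.
\end{proof}

\end{document}
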